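# Short proofs for optimal prefix codes on pairs of geometric variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Clément, Seroussi and Viola proved that no binary prefix code for pairs of independent geometric variables is optimal for two values of the parameter $q$. They also constructed explicit optimal codes for $q=2^{-1/k}$ and $q=2^{-k}$. We give short proofs of all three results, using only Kraft's theorem. The first follows from a pigeonhole argument, the second from one Lagrange multiplier, and the third from the inequality $1+z\le 2^z$ for integers $z$.

## 1. Known results and what is new

### Conventions

Logarithms are to base 2, and $\mathbb N=\{0,1,\dots\}$. Kraft's theorem [4, §5.2] states that integers $\ell(x)$, indexed by a finite or countable alphabet, are the codeword lengths of a binary prefix code if and only if
$$K(\ell):=\sum_x 2^{-\ell(x)}\le 1 .$$
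This is the only outside result we use. We call such a function $\ell$ a *code*. As in [1], we do not distinguish codes with the same lengths.

Given positive weights $w(x)$, a code is *optimal* if it minimizes the cost
$$L(\ell)=\sum_x w(x)\ell(x).$$
The *signature* of $x=(i,j)\in\mathbb N^2$ is $|x|=i+j$. For $0<q<1$, the two-dimensional geometric distribution $\mathrm{TDGD}(q)$ has weights $w(x)=q^{|x|}$, up to an irrelevant normalization. There are $s+1$ symbols of signature $s$. The code $\ell(x)=|x|+2$ has finite cost, so every optimal code has finite cost.

### Previous work

Golomb [8] and Gallager and Van Voorhis [6] found optimal codes for a single geometric variable. The method of [6] is to guess a sequence of finite reduced sources, run Huffman's algorithm on them, and pass to a limit. Golin [7] gave a proof for one variable that avoids Huffman's algorithm.

For pairs, Bassino, Clément, Seroussi and Viola [1] proved three main results.

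- **Singularity** [1, Theorem 1]. No code is optimal for two values of $q$. The proof uses three structural lemmas on optimal trees. They bound the number of levels occupied by a signature, the gaps between occupied levels, and the growth of the signature with depth.
- **Optimal codes for $q=2^{-1/k}$** [1, Theorems 2 and 4]. The method of [6] reduces the problem to a finite "top code". Determining that code takes a theory of 4-uniform sources and a long case analysis. Twelve lemmas and an auxiliary theorem are used in all.
- **Optimal codes for $q=2^{-k}$** [1, Theorems 5 and 6]. The method of [6] is applied to a tree with six types of layer, with nine transitions checked separately.

I know of no later or simpler proofs of these results. Among recent related work, Congero and Zeger [3] characterize optimal codes on finite alphabets. Liu and Yan [9] use Huffman codes for truncated sources to study the shortest codeword and the optimality of the unary code on infinite alphabets. Neither treats these sources.

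### Contribution

Theorems A, B and C below prove the three results at full strength. The results and the codes are due to [1]; **the contribution is the proofs**. They use no structure theory of trees, no Huffman algorithm, no reduced sources and no convergence theorem for codes.

They also give slightly more. Singularity holds in every dimension $d\ge2$, all optimal top codes are identified, and one formula replaces the tables for $q=2^{-k}$.

Section 5 checks that our formulas describe exactly the codes of [1]. It is not needed for optimality. We do not repeat the average-length and redundancy calculations of [1], or its auxiliary theory of general 4-uniform sources.

## 2. Singularity

**Theorem A.** *If $0<q<p<1$, no code is optimal for both $\mathrm{TDGD}(q)$ and $\mathrm{TDGD}(p)$.*

*Proof.* Choose an integer $m$ with $(p/q)^m>4$, and let $h$ be the least integer with $2^hp^m>1$. Then $h\ge1$ and $2^hp^m\le2$, so
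$$2^{h+1}q^m<1<2^hp^m. \tag{1}$$
Suppose $\ell$ is optimal for both parameters. Choose $s$ so that at least $3\cdot2^h$ symbols have signature $s+m$. Fix a symbol $x$ of signature $s$, and put $a=\ell(x)$. By the pigeonhole principle, one of the following cases occurs.

*Case 1: some $2^h$ symbols of signature $s+m$ have length at least $a+h+1$.* Shorten each of them by one, and lengthen $x$ by one. The Kraft sum changes by at most
$$2^h2^{-(a+h+1)}-2^{-a-1}=0,$$
so the result is a code. The cost for $p$ changes by $p^s(1-2^hp^m)$, which is negative by (1).

*Case 2: some $2^{h+1}$ symbols of signature $s+m$ have length at most $a+h$.* Lengthen each of them by one, and shorten $x$ by one. The Kraft sum changes by at most
$$2^{-a}-2^{h+1}2^{-(a+h+1)}=0,$$
so the result is a code. The cost for $q$ changes by $q^s(2^{h+1}q^m-1)$, which is negative by (1).

Either case contradicts optimality. ∎

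The proof applies unchanged to $\mathbb N^d$ for every $d\ge2$, with $|x|$ the sum of the coordinates.

The two moves are versions of the tree transformations in [1, Lemma 3]. Exchanges justified by Kraft sums also appear in [3]. The saving comes from fixing the difference of *signatures* first, whereas [1] fixes a difference of *depths* and must then find suitable leaves at those depths. Here one of the two moves works wherever the leaves lie.

## 3. The parameters $q=2^{-1/k}$

We use the standard sufficiency argument for Lagrange multipliers in discrete optimization, due to Everett [5].

**Lemma.** *Let $\lambda>0$. Suppose that some code $\ell$ of finite cost satisfies*
$$K(\ell)=1\qquad\text{and}\qquad \lambda/2\le w(x)2^{\ell(x)}\le\lambda\quad\text{for all }x. \tag{2}$$
*Then the optimal codes are exactly the codes satisfying (2).*

*Proof.* Put $\varphi_x(m)=w(x)m+\lambda2^{-m}$. The difference
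$$\varphi_x(m+1)-\varphi_x(m)=w(x)-\lambda2^{-m-1}$$
increases with $m$. Hence $m$ minimizes $\varphi_x$ over $\mathbb Z$ exactly when $\lambda/2\le w(x)2^m\le\lambda$. For any code $\ell'$, therefore,
$$L(\ell')+\lambda\ \ge\ L(\ell')+\lambda K(\ell')=\sum_x\varphi_x(\ell'(x))\ \ge\ \sum_x\varphi_x(\ell(x))=L(\ell)+\lambda .$$
Equality holds throughout exactly when $\ell'$ satisfies (2). ∎

Fix $k\ge1$ and $q=2^{-1/k}$. A *top code* is a code on $R=\{0,\dots,k-1\}^2$, with weights $q^{|x|}$. For $0\le t\le k$ put
$$P_t=\frac{k(3k+1)}2+kt+\frac{t(t+1)}2 .$$
Then $P_{t+1}-P_t=k+t+1$ and $P_k=2P_0$. The interval $[P_0,2P_0)$ contains exactly one power of two, and $P_0\ge2$. So there are unique integers $M\ge0$, $t$ and $e$ with
$$2^{M+1}=P_t+e,\qquad 0\le t<k,\qquad 0\le e\le k+t .$$
Define
$$v=k-1-t,\qquad g(x)=M+\left\lfloor\frac{|x|-t}{k}\right\rfloor\quad(x\in R).$$

**Theorem B.**

*(a) The optimal top codes are exactly the functions obtained from $g$ by subtracting one at $r$ symbols of signature $t$ and at $r'$ symbols of signature $t+k$, where $2r+r'=e$. Such a choice exists, and the least possible $r$ is*
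$$r_0=\max\{0,\lceil (e-v)/2\rceil\}.$$

*(b) If $T$ is any optimal top code, then*
$$\ell(i,j)=T(i\bmod k,\ j\bmod k)+\bigl(\lfloor i/k\rfloor+1\bigr)+\bigl(\lfloor j/k\rfloor+1\bigr)$$
*is optimal for $\mathrm{TDGD}(q)$. That is, it is optimal to encode the two remainders jointly by $T$ and the two quotients in unary.*

*Proof.* (a) Take $\lambda=2^{M-t/k}$. Writing $\{\cdot\}$ for the fractional part, we have
$$q^{|x|}2^{g(x)}=\lambda\,2^{-\{(|x|-t)/k\}}.$$
Thus the inequalities in (2) always allow the length $g(x)$. They allow $g(x)-1$ exactly when $|x|\in\{t,t+k\}$, and they allow no other length. In $R$ there are $t+1$ symbols of signature $t$ and $v$ of signature $t+k$.

The function $g$ equals $M-1$ on the $t(t+1)/2$ symbols with $|x|<t$. It equals $M+1$ on the $v(v+1)/2$ symbols with $|x|\ge t+k$, and $M$ elsewhere. Hence
$$2^{M+1}K(g)=2k^2+t(t+1)-\frac{v(v+1)}2=P_t=2^{M+1}-e. \tag{3}$$
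Shortening a symbol of signature $t$ adds 2 to this quantity, and shortening one of signature $t+k$ adds 1. So the Kraft sum becomes 1 exactly when $2r+r'=e$.

By the Lemma, it remains to solve this equation with $0\le r\le t+1$ and $0\le r'\le v$. Every solution has $r\ge r_0$. Take $r=r_0$ and $r'=e-2r_0$. Since $e-v\le2t+1$, we have $r_0\le t+1$. If $e\le v$, then $r'=e$. Otherwise $r'$ is whichever of $v$ and $v-1$ has the parity of $e$. This is nonnegative, because (3) shows that $e$ is even when $v=0$.

(b) By the proof of (a), $T$ satisfies (2). Therefore
$$K(\ell)=K(T)\Bigl(\sum_{a\ge0}2^{-a-1}\Bigr)^2=1 .$$
If $y\in R$ is the residue of $x$ modulo $k$, then $q^k=1/2$ gives
$$q^{|x|}2^{\ell(x)}=4\,q^{|y|}2^{T(y)}.$$
So $\ell$ satisfies (2) with $4\lambda$ in place of $\lambda$. Its lengths grow linearly, so its cost is finite and the Lemma applies. ∎

*Example.* For $k=8$ we have $P_0=100$ and $128=100+9+10+9$. Thus $M=6$, $t=2$, $e=9$, $v=5$, and $(r_0,r')=(2,5)$. The top code has 5, 49 and 10 words of lengths 5, 6 and 7.

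*Remark.* For $k>2$, no code of the form $\ell_1(i)+\ell_2(j)$ is optimal. Indeed, the numbers $\ell_1(i)-i/k$ for $0\le i<k$ are distinct multiples of $1/k$, so their maximum and minimum differ by at least $(k-1)/k$. The same holds for $\ell_2$. Two values of $\log(w2^\ell)$ then differ by at least $2(k-1)/k>1$, contrary to (2). This includes [1, Corollary 1], which concerns a pair of Golomb codes.

## 4. The parameters $q=2^{-k}$

Fix $k\ge2$, $q=2^{-k}$ and $N=2^{k-1}$. For $n\ge1$, let $A_n$ be the set of the $n$ symbols of signature $n-1$. Define
$$h_n=\min\{k,\lceil\log(n+1)\rceil\},\qquad D_n=h_1+\dots+h_n,\qquad D_0=0,$$
$$f_n=\max\Bigl\{1,\Bigl\lfloor\frac{2n}{2^k-1}\Bigr\rfloor\Bigr\},\qquad b_n=2n+f_{n+1}-2^{h_n}f_n .$$
Note that $f_n=1$ for $n\le N$, and that $h_n=k$ exactly when $n\ge N$. In a code tree, $f_n$ would count the nodes of depth $D_{n-1}$ still available when $A_n$ is about to be placed.

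**Theorem C.** *For each $n$, give length $D_n$ to $b_n$ symbols of $A_n$, and length $D_n-1$ to the others. This defines an optimal code $\ell^*$ for $\mathrm{TDGD}(2^{-k})$.*

*Proof.* **Step 1: $\ell^*$ is a code.** We first check that $0\le b_n\le n$.

If $n<N$, then $b_n=2n+1-2^{h_n}$ and $n<2^{h_n}\le2n$, which suffices. If $n\ge N$, then
$$b_n=\bigl(2n\bmod(2^k-1)\bigr)+(f_{n+1}-f_n). \tag{4}$$
The first term is at most $n-1$, since a remainder is less than half the dividend whenever the quotient is positive. The second term is 0 or 1.

The contribution of $A_n$ to the Kraft sum is
$$(2n-b_n)2^{-D_n}=f_n2^{-D_{n-1}}-f_{n+1}2^{-D_n}.$$
Telescoping gives
$$\sum_{x\in A_1\cup\dots\cup A_n}2^{-\ell^*(x)}=1-f_{n+1}2^{-D_n}. \tag{5}$$
Since $f_n\le n\le D_n\le kn$, we have $K(\ell^*)=1$ and $L(\ell^*)<\infty$.

**Step 2: rewrite the cost.** Let $\ell$ be any code of finite cost. Put
$$u_n=2^{-D_n}\sum_{x\in A_n}\bigl(1+D_n-\ell(x)\bigr),\qquad U_n=u_1+\dots+u_n,\qquad \mu_n=q^{n-1}2^{D_n}.$$
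Then
$$L(\ell)=C-\sum_{n\ge1}\mu_nu_n,\qquad\text{where } C=\sum_{n\ge1}n(1+D_n)q^{n-1}.$$
Both series converge absolutely, and $C$ does not depend on $\ell$.

Since $\mu_{n+1}/\mu_n=2^{h_{n+1}-k}$, the positive sequence $\mu_n$ is nonincreasing, and it is constant for $n\ge N$. Hence $U_\infty=\sum_nu_n$ converges, and summation by parts gives
$$L(\ell)=C-\mu_NU_\infty-\sum_{n<N}(\mu_n-\mu_{n+1})U_n .$$
It now suffices to show that $\ell^*$ simultaneously maximizes $U_\infty$ and every $U_n$ with $n<N$.

**Step 3: bound the $U_n$.** For every integer $z$ we have $1+z\le2^z$, with equality at $z=0$ and $z=1$. Applying this with $z=D_m-\ell(x)$ for each $x\in A_m$, $m\le n$, gives
$$U_n\le\sum_{x\in A_1\cup\dots\cup A_n}2^{-\ell(x)}, \tag{6}$$
with equality for $\ell^*$. In particular $U_\infty\le1$, with equality for $\ell^*$.

For finite $n$, the right side of (6) is strictly less than 1, because it omits positive terms of $K(\ell)$. Also $U_n$ is an integer multiple of $2^{-D_n}$. Therefore
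$$U_n\le1-2^{-D_n}.$$
For $n<N$ we have $f_{n+1}=1$, so by (5) the code $\ell^*$ attains this bound. ∎

The last step is the rounding idea behind Gomory–Chvátal cuts in integer programming [2].

For $n<2^{k-1}$, neither $D_n$ nor $b_n$ depends on $k$. So the codes stabilize as $k\to\infty$, which gives the limit code of [1].

## 5. Agreement with the published formulas

### The top code

Theorem 4 of [1] uses $M=\lceil\log Q\rceil$, where
$$Q=k^2-\lceil k(k-1)/4\rceil=\lfloor P_0/2\rfloor .$$
Our $M$ is $\lceil\log(P_0/2)\rceil$. The two agree for $k=1$, and they can differ only if $P_0-1$ is a power of two. But $2(P_0-1)=(3k-2)(k+1)$. For $k\ge2$ these two factors exceed 1 and have opposite parity, so this never happens.

That theorem then defines
$$\Delta(y)=2k^2-2^{M+1}+y(y+1)-\frac{(k-y-2)(k-y-1)}2,$$
and lets $\xi$ be the floor of the largest root of this convex quadratic. Its top code has Kraft sum 1 and lengths in $\{M-1,M,M+1\}$. The number of words of length $M-1$ is
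$$\nu=\frac{\xi(\xi+1)}2+\min\bigl\{\xi+1,\ \lceil-\Delta(\xi)/2\rceil\bigr\}.$$
(The minimum combines the two branches in [1]. We use the branch condition $-\Delta(\xi)\le2\xi$ from the proof there; the statement in the arXiv text omits the minus sign.)

The total count $k^2$ and the Kraft equality determine the other two counts from $\nu$. So we need only show that $\nu=t(t+1)/2+r_0$. From (3) and direct expansion,
$$\Delta(t)=v-e,\qquad \Delta(y+1)-\Delta(y)=y+k .$$

- Suppose $e\ge v$. Then $\Delta(t)\le0$. Also $\Delta(t+1)=2k-1-e>0$, because $e\le2k-1-v$ and $e$ is even when $v=0$. Hence $\xi=t$ and $\nu=t(t+1)/2+r_0$.
- Suppose $e<v$. Then $\Delta(t)>0$ and $\Delta(t-1)=-e-2t\le0$. Hence $\xi=t-1$ and $\nu=t(t+1)/2$, while $r_0=0$.

Finally, [1] asserts that its code has the least value of the parameter $c=k^2-2^M+\nu$ among optimal top codes with these three lengths. This is the minimality of $r_0$ in Theorem B(a).

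### The codes for $q=2^{-k}$

For $0\le a<k$, we have $h_m>a$ exactly when $m\ge2^a$. Therefore
$$D_n=\sum_{a=0}^{h_n-1}(n+1-2^a)=(n+1)h_n-2^{h_n}+1 .$$
With $n=s+1$, the shorter length $D_n-1$ is thus the quantity $\Lambda_s$ of [1, Theorem 5].

For $n<N$, write $n=2^i+j$ with $0\le j<2^i$. Then $b_n=2j+1$, as in Case 1 of that theorem.

For $n\ge N$, let $j=(n-N)\bmod(2^k-1)$. The first term of (4) is $(2j+1)\bmod(2^k-1)$. The second term is 1 exactly when $j=N-2$ or $j=2^k-2$. Hence
$$b_n=\begin{cases}2j+1,&0\le j\le N-3,\\ 2^k-2,&j=N-2,\\ 2j+2-2^k,&N-1\le j\le2^k-3,\\ 2^k-1,&j=2^k-2.\end{cases}$$
These are the counts of longer words in Case 2 of that theorem, with its third and fourth rows combined. (The first row there is misprinted as $2^j+1$ in the arXiv text.) So $\ell^*$ is the code $C_{-k}$ of [1].
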